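# Hardy–Rellich weights on arbitrary open sets: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the weights $g\ge0$ for which $\int_\Omega gu^2\le C\int_\Omega|\Delta u|^2$ holds for all $u\in C_c^\infty(\Omega)$. The open set $\Omega\subset\mathbb R^N$ and the dimension are arbitrary, and the best constant is determined up to a factor depending only on $N$. The result holds for derivatives of every order. We also show that the classical isocapacitary condition does not characterize these weights on general domains, in any dimension $N\ge2$.

## 1. Introduction

Let $N,m\ge1$, let $\Omega\subset\mathbb R^N$ be open, and let $0\le g\in L^1_{\rm loc}(\Omega)$. Let $\mathsf A(g)\in[0,\infty]$ be the least constant in
$$\int_\Omega g u^2\le \mathsf A(g)\int_\Omega|\nabla^m u|^2,\qquad u\in C_c^\infty(\Omega).\tag{1.1}$$
We call $g$ *admissible* if $\mathsf A(g)<\infty$. Since $\int|\nabla^2u|^2=\int|\Delta u|^2$, the case $m=2$ is the generalized Hardy–Rellich inequality.

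### Known results

For $m=2$, Anoop, Das and Sarkar [2] proved that $g$ is admissible if $N\ge5$ and $g\in L^{N/4,\infty}$, or if $N=4$, $\Omega$ is bounded and $g\in\mathcal M\log L$. They proved the converses for radially decreasing weights on balls. They also gave sufficient conditions in terms of radial majorants.

The strongest general criteria use the isocapacitary condition
$$\int_E g\le C\operatorname{cap}(E)\qquad\text{for all compact }E\subset\Omega,\tag{1.2}$$
where $\operatorname{cap}(E)=\inf\{\int|\nabla^mu|^2:u\in C_c^\infty(\Omega),\ |u|\ge1\text{ on }E\}$.

* For $m=1$, Maz'ya proved that (1.2) characterizes admissibility on every open set [11, Ch. 2].
* For $\Omega=\mathbb R^N$ and $N>2m$, it does so for every $m$, by work of Maz'ya and Adams [1], [11, Ch. 11]. In this setting Kerman and Sawyer [7] obtained a criterion involving only cubes, and Maz'ya and Verbitsky [12] obtained further equivalent conditions. The Fefferman–Phong condition [5] is a simple sufficient one.
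* For $m=2$ and arbitrary $\Omega$, Maz'ya's truncation method deduces (1.1) from (1.2) for *nonnegative* $u$ [11, Ch. 11].
* For arbitrary $m$ and $\Omega$, the case $g\equiv1$ was settled by Maz'ya [10].

To my knowledge, no characterization was known for $m\ge2$, general $g$ and arbitrary $\Omega$. The whole-space arguments use positivity of the Riesz kernel. The Dirichlet Green function can change sign, and Li [9] recently showed that in high dimensions it is not even dominated by the Riesz kernel uniformly in $\Omega$.

### New results

Let $L$ be the Dirichlet realization of $(-\Delta)^m$ in $L^2(\Omega)$, with form domain $H=H_0^m(\Omega)$. Put
$$S_k=(1+4^{-mk}L)^{-1},\qquad k\in\mathbb Z.$$
By Lemma 1 below, $S_k$ extends to functions of polynomial growth. Let $\mathcal P$ be the space of polynomials of degree at most $m$, and set
$$\mathcal B_k=\{S_kP:P\in\mathcal P\}.$$
Thus $b=S_kP$ solves $b+4^{-mk}(-\Delta)^mb=P$ in $\Omega$ with zero Dirichlet data. The space $\mathcal B_k$ does not depend on $g$ and has dimension at most $\binom{N+m}{m}$. For $\Omega=\mathbb R^N$ it equals $\mathcal P$.

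Let $\mathcal D_k$ be the dyadic cubes of side $2^{-k}$, and let $tQ$ be the open concentric dilate of $Q$. Define
$$\operatorname{cap}_b(E)=\inf\Big\{\int|\nabla^mu|^2:\ u\in C_c^\infty(\Omega),\ |u|\ge|b|\text{ on }E\Big\},$$
$$\mathcal E_Q(f)=\sup\Big\{\Big|\int_Qfu\Big|^2:\ u\in H_0^m(\Omega\cap4Q),\ fu\in L^1(Q),\ \int|\nabla^mu|^2\le1\Big\}.$$
For $m=2$, $\mathcal E_Q(f)$ is the energy of the clamped plate $\Omega\cap4Q$ under the load $1_Qf$.

Let $\mathsf C(g)$ and $\mathsf T(g)$ be the least constants such that, for all $k\in\mathbb Z$, $Q\in\mathcal D_k$ and $b\in\mathcal B_k$,
$$\int_Eb^2g\le\mathsf C(g)\operatorname{cap}_b(E)\qquad\text{for all compact }E\subset Q\cap\Omega,\tag{C}$$
$$\int_Qb^2g<\infty\quad\text{and}\quad\mathcal E_Q(bg)\le\mathsf T(g)\int_Qb^2g.\tag{T}$$
If a condition fails, its constant is $\infty$.

**Theorem A.** For all $N,m\ge1$, every open $\Omega\subset\mathbb R^N$ and every $0\le g\in L^1_{\rm loc}(\Omega)$,
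$$\tfrac14\mathsf T(g)\le\mathsf C(g)\le\mathsf A(g)\le C(N,m)\,\mathsf T(g).$$
In particular, each of (C) and (T) is necessary and sufficient for admissibility.

For $m=2$ this replaces the sufficient conditions of [2] by a single equivalence, with no assumption on the dimension, the geometry or the symmetry of $g$. It extends criteria of Maz'ya and Kerman–Sawyer type to all open sets and all orders. The next result shows that (1.2) has to be modified for this purpose.

**Theorem B.** Let $m=2$. For every $N\ge2$ there are a bounded domain $\Omega\subset\mathbb R^N$ and a smooth positive weight on $\Omega$ that satisfies (1.2) but is not admissible.

We also obtain a Fefferman–Phong condition that takes the boundary into account.

**Theorem C.** Let $p>1$ and $\lambda>0$. Suppose that
$$\int_Qg^p\,(S_kP)^2\le(\lambda4^{mk})^p\int_QP^2\qquad(k\in\mathbb Z,\ Q\in\mathcal D_k,\ P\in\mathcal P).$$
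Then $\mathsf A(g)\le C(N,m,p)\lambda$.

### Method

In place of positivity we use an operator-valued Carleson embedding. Culiuc and Treil [3] proved such an embedding for matrix weights, using a Bellman function with a parameter, an idea they credit to Nazarov and to [13]. Their constant grows with the size of the matrices, whereas our spaces are infinite-dimensional.

Lemma 5 combines their Bellman function with a Blaschke product to replace the dimension by a trace norm. We then add to $\int gu^2$ a square function of Dorronsoro type [4], chosen so that this trace norm is bounded. For $m=1$, Hara [6] recently used the resolvent of the constant function to construct particular Hardy weights.

## 2. Estimates that do not involve the weight

Functions on $\Omega$ are extended by zero, and $S_k$ acts on functions on $\mathbb R^N$ by first restricting them to $\Omega$. Functions are real-valued, except in Fourier arguments. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\mathbb R^N)$, and $\mathfrak a(u,v)=(\nabla^mu,\nabla^mv)$. Implicit constants depend only on $N$, $m$ and the displayed exponents, never on $\Omega$.

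Put $\langle z\rangle=(1+|z|^2)^{1/2}$ and
$$\omega_{k,x}(z)=\langle2^k(z-x)\rangle^{-1},\qquad\|u\|_{k,x,a}=\|\omega_{k,x}^au\|.$$
By Fubini's theorem,
$$\int2^{kN}\|u\|_{k,x,N}^2\,dx=c_N\|u\|^2.\tag{2.1}$$
Fix $\tau=6N+m+1$ and $\sigma=10N+2m+2$, so that
$$2\tau-\sigma=2N,\qquad\sigma=\tau+m+1+4N.\tag{2.2}$$

For $Q\in\mathcal D_k$, write $k(Q)=k$ and let $x_Q$ be its centre. Fix $\zeta_Q\in C_c^\infty(4Q)$ with $\zeta_Q=1$ on $3Q$ and $|\nabla^i\zeta_Q|\lesssim2^{ik}$. Let $V_k\subset H$ be the spectral subspace of $L$ for $[0,4^{mk}]$, with the $L^2$ norm.

**Lemma 1.** For $a\ge0$, $0\le i\le m$ and $v\in V_k$,
$$\|\nabla^iS_kh\|_{k,x,a}\lesssim2^{ik}\|h\|_{k,x,a},$$
$$\|\nabla^iv\|_{k,x,a}\lesssim2^{ik}\|v\|_{k,x,a},\qquad\|Lv\|_{k,x,a}\lesssim4^{mk}\|v\|_{k,x,a}.$$
In particular, $S_k$ extends by continuity to these weighted spaces, and $\zeta_QS_kh\in H_0^m(\Omega\cap4Q)$.

*Proof.* By scaling, take $k=0$. For an operator $T$, put $T(\xi)=e^{-\mathrm i\xi\cdot z}Te^{\mathrm i\xi\cdot z}$. Then $S_0(\xi)$ is the solution operator of the form $\|(\nabla+\mathrm i\xi)^mu\|^2+\|u\|^2$ on $H$. This form is polynomial in $\xi$, and by Plancherel's theorem it is uniformly coercive for $|\xi|\le1$. Hence $S_0(\xi):L^2\to H$ is smooth in operator norm, with derivative bounds independent of $\Omega$.

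Choose $f\in C_c^\infty(\mathbb R)$ with $f(s)=1/s$ on $[\frac12,1]$. Since $S_0(\xi)$ is self-adjoint, Duhamel's formula bounds the $\xi$-derivatives of order $r$ of $e^{\mathrm itS_0(\xi)}$ by $C_r\langle t\rangle^r$. By Fourier inversion, $f(S_0)(\xi)=f(S_0(\xi))$ is also smooth, with uniform bounds.

Let $T$ be $\nabla^iS_0$ or $f(S_0)$, and let $h$ be supported in a unit cube at the origin. Differentiating $e^{-\mathrm i\xi\cdot z}Th=T(\xi)e^{-\mathrm i\xi\cdot z}h$ at $\xi=0$ gives $\|z^\alpha Th\|\le C_\alpha\|h\|$. Translating, we get
$$\|1_QT1_{Q'}\|\le C_r\langle x_Q-x_{Q'}\rangle^{-r}\qquad(Q,Q'\in\mathcal D_0)$$
for every $r$. By Schur's test, $T$ is bounded for $\|\cdot\|_{0,x,a}$. Finally, if $v\in V_0$, then $v+Lv=f(S_0)v$ and $v=S_0(v+Lv)$. ∎

Fix $\eta\in C_c^\infty(B(0,1))$ with $\eta*P=P$ for $P\in\mathcal P$, and put $\eta_l=2^{lN}\eta(2^l\cdot)$. Define
$$\Theta_lu=\big(2^{ml}(u-\eta_l*u),\ 2^{-l}\nabla^{m+1}(\eta_l*u)\big)=2^{ml}\int u(\cdot-2^{-l}s)\,d\nu(s).$$
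Here $\nu=(\delta_0-\eta,\nabla^{m+1}\eta)$ is a finite vector measure on $B(0,1)$ that annihilates $\mathcal P$. Let $\pi_{k,x}u$ be the orthogonal projection of $\eta_k*u$ onto $\mathcal P$ in $L^2(B(x,2^{-k}))$.

**Lemma 2.** Let $a\ge N$, $u\in H^m(\mathbb R^N)$ and $v\in V_k$. Then

(a) $\sum_l\|\Theta_lu\|^2\lesssim\|\nabla^mu\|^2$;

(b) $\sum_{l\ge k}\|\Theta_lv\|_{k,x,a}^2\lesssim4^{mk}\|v\|_{k,x,a}^2$;

(c) $2^{mk}\|u-\pi_{k,x}u\|_{k,x,a+m+1}\lesssim\|\Theta_ku\|_{k,x,a}$.

*Proof.* Part (a) follows from Plancherel's theorem and $|\hat\nu(\xi)|\lesssim\min(1,|\xi|^{m+1})$.

For (b), note that $\Theta_lv=\Theta_l(\zeta_Qv)$ on $Q\in\mathcal D_k$ when $l\ge k$. Apply (a) to $\zeta_Qv$, multiply by $\omega_{k,x}(x_Q)^{2a}$, sum over $Q$, and use Lemma 1.

For (c), take $k=0$ and $x=0$, and put $w=\eta*u$. The first component of $\Theta_0u$ controls $u-w$. Let $P_j$ be the projection of $w$ onto $\mathcal P$ in $L^2(B_j)$, where $B_j=B(0,2^j)$. Poincaré's inequality gives
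$$\|w-P_j\|_{L^2(B_j)}\lesssim d_j:=2^{j(m+1)}\|\nabla^{m+1}w\|_{L^2(B_j)}.$$
Telescoping and using the growth of polynomials, we obtain
$$\|w-P_0\|_{L^2(B_j)}\lesssim\sum_{i=0}^j2^{(j-i)(m+N/2)}d_i.$$
Multiply by $2^{-j(a+m+1)}$ and apply Young's inequality in $\ell^2$. This gives
$$\|w-P_0\|_{0,0,a+m+1}^2\lesssim\sum_{i\ge0}4^{-ia}\|\nabla^{m+1}w\|^2_{L^2(B_i)}\lesssim\|\nabla^{m+1}w\|_{0,0,a}^2.\qquad∎$$

The next lemma expands an arbitrary resolvent in the test functions. For $Q\in\mathcal D_k$, put $[h]_Q=2^{mk}\|h\|_{k,x_Q,\sigma}$.

**Lemma 3.** There is an integer $n_0=n_0(N,m)$ with the following property. Let $Q\in\mathcal D_k$ and $[h]_Q<\infty$. For each $i\ge1$ there are a partition $\mathcal F_i$ of $Q$ into dyadic cubes $R$ with $k<k(R)\le k+n_0i$, and polynomials $P_R\in\mathcal P$, such that
$$1_QS_kh=\sum_{i\ge1}f_i\ \text{ a.e.},\qquad f_i=\sum_{R\in\mathcal F_i}1_RS_{k(R)}P_R,\qquad\sum_{R\in\mathcal F_i}[P_R]_R^2\lesssim4^{-i}[h]_Q^2.$$

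*Proof.* Normalize so that $k=0$, $x_Q=0$ and $[h]_Q=1$. Put $u=S_0h$ and $\zeta=\zeta_Q$. By Lemma 1, $[u]_Q+\|\zeta u\|_{H^m}\lesssim1$. For $l\ge1$ and a dyadic subcube $R\subset Q$ of side $2^{-l}$, set
$$P_R=\pi_{l,x_R}(\zeta u),\qquad h_R=(\zeta u-P_R)+(1-\zeta)u+4^{-ml}(h-u).$$
The resolvent identity $u=S_l(u+4^{-ml}(h-u))$ gives $u=S_lP_R+S_lh_R$.

In the following sums, $R$ runs over these subcubes with $l$ fixed. Lemma 2(c) gives
$$\sum_R[\zeta u-P_R]_R^2\lesssim\|\Theta_l(\zeta u)\|^2.$$
Also, $\sum_R\omega_{l,x_R}(z)^{2\sigma}\lesssim\langle z\rangle^{-2\sigma}$ everywhere, and outside $3Q$ this bound holds with the extra factor $2^{l(N-2\sigma)}$. Therefore
$$\sum_R[h_R]_R^2\lesssim\|\Theta_l(\zeta u)\|^2+2^{l(2m+N-2\sigma)}+4^{-ml}.$$
By Lemma 2(a), the right side has a bounded sum over $l\ge1$. Hence for some $l\le n_0(N,m)$,
$$\sum_R[h_R]_R^2\le\tfrac14,\qquad\sum_R[P_R]_R^2\lesssim4^{mn_0}.$$

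Let $\mathcal F_1$ consist of these cubes. Repeat the construction for each pair $(R,h_R)$, and continue. This gives the partitions and the bound on the $P_R$. After $i$ steps the remainder is $\sum_{R\in\mathcal F_i}1_RS_{k(R)}h_R$. Its $L^2$ norm is $\lesssim2^{-i}$ by Lemma 1, so it tends to zero a.e. ∎

## 3. Necessity, and first consequences of (T)

**Proof that $\frac14\mathsf T\le\mathsf C\le\mathsf A$.** The second inequality is immediate from the definition of $\operatorname{cap}_b$.

For the first, assume $\mathsf C<\infty$. Fix $Q\in\mathcal D_k$ and $b\in\mathcal B_k$, and let $d\mu=1_Qb^2g\,dz$. By (C) and inner regularity,
$$\mu(\{|u|>t|b|\})\le\mathsf C\,t^{-2}\|\nabla^mu\|^2$$
for $u\in C_c^\infty(\Omega)$ and $t>0$. By Fatou's lemma this extends to $u\in H$. The choice $u=\zeta_Qb$, $t=\frac12$ shows that $\mu(Q)<\infty$. If $u\in H$ and $\|\nabla^mu\|\le1$, then
$$\int_Q|bu|g\le\int_0^\infty\min(\mu(Q),\mathsf Ct^{-2})\,dt=2\sqrt{\mathsf C\mu(Q)}.$$
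Thus $\mathsf T\le4\mathsf C$. ∎

It remains to prove $\mathsf A\lesssim\mathsf T$. By homogeneity in $g$, **we assume $\mathsf T(g)\le1$ until the end of Section 7** and prove $\mathsf A(g)\lesssim1$.

Write $\|u\|_g^2=\int gu^2$ and $H_g=H\cap L^2(g)$. Put
$$\|u\|_{*,x}=\sup\Big\{\Big|\int\omega_{0,x}^\sigma\,uwg\Big|:\ w\in H_g,\ \|w\|_{H^m}\le1\Big\}.$$

**Lemma 4.**

(a) $\|S_kh\|_g\lesssim2^{mk}\|h\|$ and $\|\omega_{k,x}^\sigma S_kh\|_g\lesssim2^{mk}\|h\|_{k,x,\sigma}$. In particular, $V_k\subset H_g$.

(b) $\|b\|_{*,x}\lesssim\|\omega_{0,x}^\sigma b\|_g$ for $b\in\mathcal B_0$.

(c) $\|S_0h\|_{*,x}\lesssim\|h\|_{0,x,\sigma}$.

*Proof.* Let $Q\in\mathcal D_k$ and $b=S_kP$. Condition (T) gives
$$\Big|\int_Qbwg\Big|\le\|1_Qb\|_g\,\|\nabla^m(\zeta_Qw)\|\tag{3.1}$$
for $w\in H_g$, and also for $w=b$. The latter choice and Lemma 1 give $\|1_Qb\|_g\lesssim[P]_Q$. The terms in Lemma 3 therefore satisfy
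$$\|f_i\|_g\lesssim2^{-i}[h]_Q.\tag{3.2}$$
So the series converges in $L^2(g)$, and $\|1_QS_kh\|_g\lesssim[h]_Q$. Part (a) follows by squaring and summing over $Q\in\mathcal D_k$, using
$$\sum_Q\omega_{k,x_Q}^{2\sigma}\lesssim1,\qquad\sum_Q\omega_{k,x}(x_Q)^{2\sigma}\omega_{k,x_Q}^{2\sigma}\lesssim\omega_{k,x}^{2\sigma}.\tag{3.3}$$

For (b), apply (3.1) to $\omega_{0,x}^\sigma w$ and use
$$\|\zeta_Q\omega_{0,x}^\sigma w\|_{H^m}\lesssim\omega_{0,x}(x_Q)^\sigma\|w\|_{H^m(4Q)}.\tag{3.4}$$
Then sum over $Q\in\mathcal D_0$ by Cauchy–Schwarz.

For (c), let $w\in H_g$ with $\|w\|_{H^m}\le1$. The spectral theorem for $r=0,m$, followed by interpolation, gives
$$\|\nabla^r(w-S_lw)\|\lesssim2^{(r-m)l}\qquad(0\le r\le m).$$
Since $S_l-S_{l-1}=(1-4^{-m})S_l(1-S_{l-1})$, part (a) yields $\|S_lw\|_g\lesssim l+1$ for $l\ge0$.

Apply Lemma 3 to $Q\in\mathcal D_0$. For a given $i$, put $l=n_0i$ and $w'=w-S_lw\in H_g$. The cubes of $\mathcal F_i$ have levels in $\{1,\dots,l\}$, and at each level the cubes $4R$ have bounded overlap. Hence
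$$\sum_{R\in\mathcal F_i}\|\nabla^m(\zeta_Rw')\|^2\lesssim l.$$
By (3.1) on each $R$, and by (3.2),
$$\Big|\int f_iwg\Big|\lesssim\|f_i\|_g\big(\|S_lw\|_g+\sqrt l\big)\lesssim i2^{-i}[h]_Q.$$
Sum over $i$ and replace $w$ by $\zeta_Qw$. This gives
$$\Big|\int_Q(S_0h)wg\Big|\lesssim[h]_Q\|\zeta_Qw\|_{H^m}\qquad(w\in H_g).$$
Apply this to $\omega_{0,x}^\sigma w$ and sum over $Q$, using (3.4), Cauchy–Schwarz and (3.3). ∎

## 4. A trace-class Carleson embedding

We identify bounded quadratic forms with self-adjoint operators, and bounded functionals with vectors. Fix $n\ge1$ and probability densities $\rho_k$ on $\mathbb R^N$. For a family $X_{k,x}$, write
$$(\mathbb EX)_{k,x}=\int\rho_k(y-x)X_{k+1,y}\,dy.$$
Forms and functionals on $V_{k+1}$ are here restricted to $V_k$.

**Lemma 5.** For $|k|\le n$ and $x\in\mathbb R^N$, let $W_{k,x}$ and $q_{k,x}$ be nonnegative quadratic forms on $V_k$, and let $F_{k,x}$ be a linear functional on $V_k$. Assume that all three are bounded and norm-continuous functions of $x$, and that $W_{k,x}\ge\varepsilon I$ for some $\varepsilon>0$. Assume also that
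$$W_{k,x}\ge(\mathbb EW)_{k,x},\qquad F_{k,x}=(\mathbb EF)_{k,x}\qquad(k<n),$$
$$F_{k,x}(v)^2\le\Phi_k(x)W_{k,x}(v),\qquad\int\Phi_k\le1\qquad(|k|\le n).$$
Define $M_{n,x}=q_{n,x}$, and $M_{k,x}=q_{k,x}+(\mathbb EM)_{k,x}$ for $k<n$. Suppose that every $K_{k,x}=W_{k,x}^{-1/2}M_{k,x}W_{k,x}^{-1/2}$ is compact, with $\operatorname{tr}K_{k,x}^{1/2}\le\Gamma$. Then
$$\sum_{|k|\le n}\int q_{k,x}(W_{k,x}^{-1}F_{k,x})\,dx\le(16\Gamma/\pi)^2.$$

*Proof.* **Step 1: the Bellman function of [3].** For $t>0$, put
$$J_{k,x}=\max_{v\in V_k}\big(2F_{k,x}(v)-t^2W_{k,x}(v)-M_{k,x}(v)\big).$$
Then $0\le J_{k,x}\le t^{-2}\Phi_k(x)$, and the maximizer is $v^t_{k,x}=(t^2W_{k,x}+M_{k,x})^{-1}F_{k,x}$. Using this vector as a competitor at level $k+1$ gives
$$J_{k,x}+q_{k,x}(v^t_{k,x})\le(\mathbb EJ)_{k,x}\qquad(k<n).$$
For $k=n$ the left side is at most $t^{-2}\Phi_n(x)$. Integrating in $x$ and telescoping, we obtain
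$$\sum_k\int q_{k,x}(v_{k,x}^t)\,dx\le t^{-2}.\tag{4.1}$$

**Step 2: removing $M$.** Fix $(k,x)$ and omit it from the notation. Let $s_i^2$, with $s_i>0$, be the nonzero eigenvalues of $K$. On $\{\operatorname{Re}z\ge0\}\setminus\{0\}$, define
$$B(z)=\prod_i\frac{z-s_i}{z+s_i},\qquad\phi=(1-B)^2.$$
The product converges because $\sum s_i\le\Gamma$. We have $|B|\le1$ and $|1-B(z)|\le2\Gamma/|z|$. Hence
$$\phi(s_i)=1,\qquad|\phi(z)|\le4\min(1,\Gamma^2/|z|^2).$$
Apply the residue theorem to $2z\phi(z)/(z^2-s_i^2)$ in the right half-plane. Since $\phi(\bar z)=\overline{\phi(z)}$, it gives
$$1=\int_0^\infty\frac{t\,\gamma(t)}{t^2+s_i^2}\,dt,\qquad\gamma(t)=-\frac2\pi\operatorname{Im}\phi(\mathrm it).$$

Put $Z=q^{1/2}W^{-1/2}$. Since $q\le M$, we have $Z^*Z\le K$. Thus $Z$ vanishes on $\ker K$, and $\|tZ(t^2+K)^{-1}\|\le\frac12$. Checking on eigenvectors of $K$, we find
$$Z=\int_0^\infty\gamma(t)\,tZ(t^2+K)^{-1}\,dt,$$
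where the integral converges in norm. Apply this identity to $W^{-1/2}F$:
$$q(W^{-1}F)^{1/2}\le\frac8\pi\int_0^\infty\min(1,\Gamma^2/t^2)\;t\,q(v^t)^{1/2}\,dt.$$
The scalar factor no longer depends on $(k,x)$. By Minkowski's inequality and (4.1), the $L^2$ norm of the left side over $(k,x)$ is at most
$$\frac8\pi\int_0^\infty\min(1,\Gamma^2/t^2)\,dt=\frac{16\Gamma}{\pi}.\qquad∎$$

## 5. A square function estimate

Call $\psi\in V_j$ *normalized at $(j,y)$* if $2^{mj}\|\psi\|_{j,y,N}\le1$. By Lemmas 1 and 2(b), such a function satisfies, for $i\le m$ and $l\ge j$,
$$\|\nabla^i\psi\|_{j,y,N}\lesssim2^{(i-m)j},\qquad\|L\psi\|_{j,y,N}\lesssim2^{mj},\qquad\|\Theta_l\psi\|_{j,y,N}\lesssim1.\tag{5.1}$$
Call a smooth function $\theta$ a *bump at $(j,y)$* if $|\nabla^i\theta|\le2^{ij}\omega_{j,y}^{2N}$ for $0\le i\le m+1$.

Consider a quantity $X$ depending on $j\ge0$, on $y$, and on a bump $\theta$ and a normalized $\psi$ at $(j,y)$. We say that $X$ is *controlled by* a number $D$ if there are functions $U_j$, independent of $y,\theta,\psi$, such that
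$$|X|\le\|U_j\|_{j,y,N},\qquad\sum_{j\ge0}\|U_j\|^2\lesssim D^2.$$
A sufficient condition is
$$|X|\lesssim\sum_{l\ge0}\|U_{j,l}\|_{j,y,N},\qquad\|U_{j,l}\|\lesssim2^{-|j-l|}e_l,\qquad\sum_l e_l^2\lesssim D^2.\tag{5.2}$$
Indeed, one can then take $U_j^2=C\sum_l2^{|j-l|}U_{j,l}^2$.

**Lemma 6.**

(a) If $\Lambda$ is a bounded functional on $(H,\|\cdot\|_{H^m})$, then $\Lambda(\theta\psi)$ is controlled by $\|\Lambda\|$.

(b) For vector-valued $G_l\in L^2$, $l\ge0$, the quantity $\sum_{l\ge j}(G_l,\theta\,\Theta_l\psi)$ is controlled by $(\sum_l\|G_l\|^2)^{1/2}$.

*Proof.* (a) Write $\Lambda=\mathfrak a(u,\cdot)+(u,\cdot)$ with $u\in H$. Decompose $u=\sum_{l\ge0}u_l$, with $u_0\in V_0$ and $u_l\in V_l\ominus V_{l-1}$ for $l\ge1$. Put $e_l=2^{ml}\|u_l\|$. Then $\sum e_l^2\lesssim\|\Lambda\|^2$ and
$$\Lambda(\theta\psi)=\sum_l\big((1+L)u_l,\theta\psi\big).$$
For $l\le j$, take $U_{j,l}=2^{-mj}|(1+L)u_l|$. Its norm is $\lesssim2^{m(l-j)}e_l$.

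For $l>j$, write the $l$-th term as
$$(\theta u_l,\psi+L\psi)+\big[\mathfrak a(u_l,\theta\psi)-\mathfrak a(\theta u_l,\psi)\big].$$
In the bracket, the terms in which $\theta$ is not differentiated cancel. In each remaining term with $m$ derivatives on $u_l$, integrate by parts once. The bracket becomes a linear combination of integrals
$$\int\partial^\alpha u_l\,\partial^\beta\theta\,\partial^\gamma\psi,$$
with $|\alpha|<m$, $|\beta|\le m+1$, $|\gamma|\le m$ and $|\alpha|+|\beta|+|\gamma|=2m$. By (5.1) we may take
$$U_{j,l}=\sum_{i<m}2^{(m-i)j}|\nabla^iu_l|.$$
Its norm is $\lesssim2^{j-l}e_l$, so (5.2) holds.

(b) Put $\Lambda(u)=\sum_{l\ge0}(G_l,\Theta_lu)$. Lemma 2(a) gives $\|\Lambda\|^2\lesssim\sum\|G_l\|^2$. The quantity in question equals
$$\Lambda(\theta\psi)-\sum_{0\le l<j}(\Theta_l^*G_l,\theta\psi)-\sum_{l\ge j}(G_l,[\Theta_l,\theta]\psi).$$
Part (a) handles the first term. For the second, use (5.2) with $U_{j,l}=2^{-mj}|\Theta_l^*G_l|$, whose norm is $\lesssim2^{m(l-j)}\|G_l\|$. For the third, we may use $U_{j,l}=2^{j-l}|G_l|$ once we show that
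$$\|\omega_{j,y}^{-N}[\Theta_l,\theta]\psi\|\lesssim2^{j-l}\qquad(l\ge j).\tag{5.3}$$

We have
$$[\Theta_l,\theta]\psi(z)=2^{ml}\int\big(\theta(z-2^{-l}s)-\theta(z)\big)\psi(z-2^{-l}s)\,d\nu(s).$$
Shifts of length at most $2^{-j}$ change $\omega_{j,y}$ by a bounded factor. Expand $\theta$ about $z$ to order $m$. The remainder contributes $\lesssim2^{ml}2^{(j-l)(m+1)}2^{-mj}=2^{j-l}$ to (5.3).

Now consider the Taylor term of index $\alpha$, where $1\le|\alpha|\le m$, and put $i=m+1-|\alpha|$. The measure $s^\alpha d\nu(s)$ annihilates polynomials of degree less than $i$. Taylor's formula for $\psi$ and Minkowski's inequality therefore bound the contribution of this term by
$$C\,2^{ml}\,2^{(j-l)|\alpha|}\,2^{-li}\|\nabla^i\psi\|_{j,y,N}\lesssim2^{j-l}.$$
This proves (5.3). ∎

## 6. The forms $W$ and the trace estimate

### Averaging kernels

Let $\rho=c\langle z\rangle^{-2\sigma}$ and $\kappa=c'\langle z\rangle^{-2\tau}$ be probability densities. Put $\rho_l=2^{lN}\rho(2^l\cdot)$ and $\kappa_l=2^{lN}\kappa(2^l\cdot)$. For $l\ge k$, define
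$$p_{k,k}=\delta_0,\qquad p_{k,l}=\rho_k*\dots*\rho_{l-1},\qquad\chi_{k,l}=p_{k,l}*\kappa_l,\qquad\chi_k=\lim_{l\to\infty}p_{k,l}.$$
We claim that the limit exists, that it is a probability density, and that
$$\begin{gathered}p_{0,l}\lesssim\rho\quad(l\ge1),\qquad\chi_0\gtrsim\rho,\qquad|\nabla^i\chi_0|\lesssim\rho\quad(i\ge0),\\ \chi_{0,l}\gtrsim\rho,\qquad|\chi_{0,l}-\chi_0|\lesssim2^{-l}\kappa,\qquad|\nabla\chi_{0,l}|\lesssim\kappa\quad(l\ge0).\end{gathered}\tag{6.1}$$
The bounds for other $k$ follow by dilation.

To prove this, let $s>N+1$, and let $\varphi$ be a probability density with dilates $\varphi_l=2^{lN}\varphi(2^l\cdot)$. If $|f|+|\nabla f|+\varphi\lesssim\langle z\rangle^{-s}$, then
$$|f*\varphi_l-f|\lesssim2^{-l}\langle z\rangle^{-s}\qquad(l\ge0).\tag{6.2}$$
Indeed, split $\int(f(z-h)-f(z))\varphi_l(h)\,dh$ at $|h|=\langle z\rangle/2$. On the inner region use the mean value theorem. On the outer region, $\varphi_l\lesssim2^{-l}\langle z\rangle^{-s}$, and $\varphi_l$ has mass $\lesssim2^{-l}$.

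Taking $f=\varphi=\rho$ gives $\rho*\rho_l\le(1+C2^{-l})\rho$. Hence $p_{0,l}\lesssim\rho$ for $l\ge1$. Since $|\nabla^i\rho|\lesssim\rho$, also $|\nabla^ip_{0,l}|\lesssim\rho$. Taking $f=p_{0,l}$ in (6.2) now gives
$$|p_{0,l+1}-p_{0,l}|\lesssim2^{-l}\rho,\qquad|\chi_{0,l}-p_{0,l}|\lesssim2^{-l}\kappa.$$
These estimates, together with $\chi_0=\rho*\chi_1$ and $|\nabla\kappa|\lesssim\kappa$, give the convergence and the upper bounds. For the lower bounds, $\chi_0$ and $\chi_{0,l}$ ($l\ge1$) are convolutions of $\rho$ with probability densities whose first moments are uniformly bounded, and $\chi_{0,0}=\kappa\gtrsim\rho$.

### The forms

For $v,\psi\in V_k$, define
$$W_{k,x}(v,\psi)=\int\chi_k(z-x)\,v\psi g\,dz+\sum_{l\ge k}\int\chi_{k,l}(z-x)\big(\Theta_lv\cdot\Theta_l\psi+4^{-ml}Lv\,L\psi\big)\,dz,$$
and write $W_{k,x}(v)=W_{k,x}(v,v)$. Since $\chi_k=\rho_k*\chi_{k+1}$, and $\chi_{k,l}=\rho_k*\chi_{k+1,l}$ for $l>k$, we have $W\ge\mathbb EW$.

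For a functional $F$ on $V_k$, let $|F|_{k,x}$ be the supremum of $|F(\psi)|$ over all $\psi$ normalized at $(k,x)$. This is the dual of a Hilbert norm, so
$$q_{k,x}(v)=2^{-kN}|W_{k,x}(v,\cdot)|_{k,x}^2$$
is a quadratic form.

Lemmas 1, 2(b) and 4(a), together with (6.1), give $|W_{k,x}(v,\psi)|\le C_k\|v\|\,\|\psi\|_{k,x,N}$. For $|x-x'|\le2^{-k}$, the same bound holds for $W_{k,x}-W_{k,x'}$ with the extra factor $|x-x'|$. Also, $\omega_{k,x'}/\omega_{k,x}\to1$ uniformly as $x'\to x$. Thus $W_{k,x}$ and $q_{k,x}$ are bounded and norm-continuous in $x$.

The forms $M$ of Lemma 5 are
$$M_{k,x}(v)=q_{k,x}(v)+\sum_{j=k+1}^n\int p_{k,j}(y-x)\,q_{j,y}(v)\,dy.$$

**Proposition 7.** Uniformly in $n$, $k$ and $x$:

(a) $M_{k,x}\lesssim W_{k,x}$ on $V_k$;

(b) for $0<\delta<1$, there is a closed subspace of $V_k$ of codimension $\lesssim\delta^{-2N}$ on which $M_{k,x}\lesssim\delta^{8N}W_{k,x}$.

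*Proof.* Replace $\Omega$ by $2^k\Omega$ and $g$ by $4^{-mk}g(2^{-k}\cdot)$. This preserves $\mathsf T$, shifts all levels by $k$, and multiplies $W$ and $M$ by the same factor. So we may assume $k=0$.

Write $\omega=\omega_{0,x}$ and $\|\cdot\|_a=\|\cdot\|_{0,x,a}$. For $v\in V_0$, set
$$D(v)^2=\|v\|_{*,x}^2+\sum_{l\ge0}\|\Theta_lv\|_\sigma^2+\|Lv\|_\sigma^2.$$
Since $v=S_0(v+Lv)$, Lemmas 4(c), 2(b) and 1 give
$$D(v)\lesssim\|v\|_\sigma.\tag{6.3}$$

**Step 1: $M_{0,x}(v)\lesssim D(v)^2$.** Extend the functional $w\mapsto\int\omega^\sigma vwg$ from $H_g$ to a functional $\Lambda$ on $H$ of norm $\|v\|_{*,x}$. Put $G_l=\omega^\sigma\Theta_lv$. For $l\ge j\ge0$ and $y\in\mathbb R^N$, set
$$\theta(z)=2^{-jN}\chi_j(z-y)\frac{\omega(y)^\sigma}{\omega(z)^\sigma},\qquad\theta_l(z)=2^{-jN}\chi_{j,l}(z-y)\frac{\omega(y)^\sigma}{\omega(z)^\sigma}.$$
We have $\omega(y)/\omega(z)\lesssim\langle z-y\rangle\le\omega_{j,y}(z)^{-1}$. By (6.1) and (2.2), $\theta$ is a bounded multiple of a bump at $(j,y)$, and
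$$|\theta_l-\theta|\lesssim2^{j-l}\omega_{j,y}^{2N}.$$
For $\psi$ normalized at $(j,y)$ we have $\theta\psi\in H_g$, and
$$\begin{aligned}2^{-jN}\omega(y)^\sigma W_{j,y}(v,\psi)={}&\Lambda(\theta\psi)+\sum_{l\ge j}(G_l,\theta\,\Theta_l\psi)\\&+\sum_{l\ge j}\big(G_l,(\theta_l-\theta)\Theta_l\psi\big)+\sum_{l\ge j}4^{-ml}(\omega^\sigma Lv,\theta_lL\psi).\end{aligned}$$
By Lemma 6, the first two terms are controlled by $D(v)$. By (5.1), the last two are bounded by a constant times
$$\sum_{l\ge j}2^{j-l}\|G_l\|_{j,y,N}+2^{-mj}\|\omega^\sigma Lv\|_{j,y,N},$$
so they too are controlled by $D(v)$. Hence there are functions $U_j$ with
$$\omega(y)^{2\sigma}q_{j,y}(v)\le2^{jN}\|U_j\|_{j,y,N}^2,\qquad\sum_j\|U_j\|^2\lesssim D(v)^2.$$
In particular $q_{0,x}(v)\le\|U_0\|^2$. For $j\ge1$ we have $p_{0,j}(y-x)\lesssim\omega(y)^{2\sigma}$, so by (2.1) the $j$-th term of $M_{0,x}(v)$ is $\lesssim\|U_j\|^2$. This proves Step 1.

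**Step 2: $D(v)^2\lesssim W_{0,x}(v)$.** By (6.1) and $\chi_{0,0}=\kappa$,
$$W_{0,x}(v)\gtrsim\|\omega^\sigma v\|_g^2+\sum_{l\ge0}\|\Theta_lv\|_\sigma^2+\|\Theta_0v\|_\tau^2+\|Lv\|_\tau^2.$$
Only $\|v\|_{*,x}$ remains to be estimated. Put $P=\pi_{0,x}v$. Lemma 2(c) gives
$$\|v-P\|_{\tau+m+1}^2\lesssim W_{0,x}(v).\tag{6.4}$$
Write $v=b+S_0h$, where $b=S_0P\in\mathcal B_0$ and $h=v-P+Lv$. Then $\|h\|_\sigma^2\lesssim W_{0,x}(v)$. The three parts of Lemma 4 give
$$\|v\|_{*,x}\lesssim\|\omega^\sigma b\|_g+\|h\|_\sigma\lesssim\|\omega^\sigma v\|_g+\|h\|_\sigma\lesssim W_{0,x}(v)^{1/2}.$$
Together with Step 1, this proves (a).

**Step 3: proof of (b).** Tile $\mathbb R^N$ by cubes of side $\delta$. Consider those $v\in V_0$ that satisfy $\pi_{0,x}v=0$ and have mean zero on each tile meeting $B(x,1/\delta)$. These are $O(\delta^{-2N})$ continuous linear conditions.

Use Poincaré's inequality on those tiles, and $\omega\le\delta$ elsewhere. With Lemma 1 this gives, for each fixed $a\ge0$,
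$$\|v\|_{a+1}\lesssim\delta\big(\|\nabla v\|_a+\|v\|_a\big)\lesssim\delta\|v\|_a.$$
Apply this $4N$ times. By (2.2) and (6.4),
$$\|v\|_\sigma^2\lesssim\delta^{8N}\|v\|_{\tau+m+1}^2\lesssim\delta^{8N}W_{0,x}(v).$$
Step 1 and (6.3) now give (b). ∎

## 7. End of the proof of Theorem A

Let $\|f\|_g\le1$. For $v\in V_k$, put
$$F_{k,x}(v)=\int\chi_k(z-x)fvg\,dz,\qquad\Phi_k(x)=\int\chi_k(z-x)f^2g\,dz.$$
Then $F=\mathbb EF$, $\int\Phi_k\le1$ and $F_{k,x}(v)^2\le\Phi_k(x)W_{k,x}(v)$. By Lemma 4(a) and (6.1), $F_{k,x}$ is bounded and norm-continuous in $x$.

Apply Lemma 5 to $W+\varepsilon I$, $q$ and $F$. Proposition 7 and the min–max principle show that each $K_{k,x}$ is compact, with $i$-th eigenvalue $\lesssim i^{-4}$. Thus $\operatorname{tr}K_{k,x}^{1/2}\lesssim1$, uniformly in $\varepsilon$ and $n$. We obtain
$$\sum_{|k|\le n}\int2^{-kN}\big|W_{k,x}(W_{k,x}+\varepsilon)^{-1}F_{k,x}\big|_{k,x}^2\,dx\lesssim1.$$
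Since $F_{k,x}$ vanishes on $\ker W_{k,x}$, we have $W_{k,x}(W_{k,x}+\varepsilon)^{-1}F_{k,x}\to F_{k,x}$ in $V_k$ as $\varepsilon\to0$. The norm $|\cdot|_{k,x}$ is lower semicontinuous, so Fatou's lemma gives
$$\sum_{|k|\le n}\int2^{-kN}|F_{k,x}|_{k,x}^2\,dx\lesssim1.\tag{7.1}$$

Let $u\in C_c^\infty(\Omega)$, let $u_k$ be its projection onto $V_k\ominus V_{k-1}$, and put $u^{(n)}=\sum_{|k|\le n}u_k\in H_g$. Then
$$\Big|\int fu^{(n)}g\Big|=\Big|\sum_{|k|\le n}\int F_{k,x}(u_k)\,dx\Big|\le\sum_{|k|\le n}\int|F_{k,x}|_{k,x}\,2^{mk}\|u_k\|_{k,x,N}\,dx.$$
By Cauchy–Schwarz, (7.1), (2.1) and the spectral theorem, the right side is
$$\lesssim\Big(\sum_k4^{mk}\|u_k\|^2\Big)^{1/2}\lesssim\|\nabla^mu\|.$$
Taking the supremum over $f$ gives $\|u^{(n)}\|_g\lesssim\|\nabla^mu\|$.

An element of $\ker L$ extends by zero to a polynomial in $L^2(\mathbb R^N)$, so $\ker L=\{0\}$. Hence $u^{(n)}\to u$ in $L^2$. Fatou's lemma along an a.e. convergent subsequence gives $\|u\|_g\lesssim\|\nabla^mu\|$. ∎

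## 8. Proof of Theorem B

Let $\mathbb D$ be the unit disc in $\mathbb R^2$, and put
$$\Omega=(\mathbb D\setminus\{0\})\times(0,1)^{N-2},\qquad g(y,z)=g(y)=\frac1{|y|^4\log(e/|y|)}.$$

**Condition (1.2) holds.** First let $u\in C_c^\infty(\mathbb D\setminus\{0\})$. Since $u(0)=0$, Fourier inversion and Poincaré's inequality give, for $0<|y|<1$,
$$|u(y)|^2\lesssim\|u\|_{H^2}^2\int_{\mathbb R^2}\frac{\min(1,|y|^2|\xi|^2)}{\langle\xi\rangle^4}\,d\xi\lesssim|y|^2\log\frac e{|y|}\,\|\nabla^2u\|^2.$$
Suppose that $\{|u|\ge1\}$ is nonempty, and let $r_0>0$ be its distance from the origin. Since $r\log(e/r)$ increases on $(0,1)$,
$$\int_{\{|u|\ge1\}}g\,dy\le2\pi\int_{r_0}^1\frac{dr}{r^3\log(e/r)}\le\frac{2\pi}{r_0^2\log(e/r_0)}\lesssim\|\nabla^2u\|^2.$$
For $u\in C_c^\infty(\Omega)$, apply this to each slice $u(\cdot,z)$ and integrate in $z$. We get $\int_{\{|u|\ge1\}}g\lesssim\|\nabla^2u\|^2$, which implies (1.2).

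**The weight is not admissible.** Choose $\zeta\in C_c^\infty(\mathbb D)$ equal to $1$ for $|y|\le\frac12$. Choose a smooth $\varphi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $0<\varepsilon<\frac14$, put
$$u_\varepsilon(y)=y_1\,\zeta(y)\,\varphi\Big(\frac{\log|y|}{\log\varepsilon}\Big)\in C_c^\infty(\mathbb D\setminus\{0\}).$$
On $\varepsilon^2<|y|<\varepsilon$ we have $|\nabla^2u_\varepsilon|\lesssim(|y|\,|\log\varepsilon|)^{-1}$, so this region contributes $O(1/|\log\varepsilon|)$ to $\|\nabla^2u_\varepsilon\|^2$. Hence $\|u_\varepsilon\|_{H^2}$ is bounded. On the other hand,
$$\int gu_\varepsilon^2\,dy\ge\pi\int_\varepsilon^{1/2}\frac{dr}{r\log(e/r)}\longrightarrow\infty\qquad(\varepsilon\to0).$$
If $N>2$, multiply $u_\varepsilon$ by a fixed nonzero function in $C_c^\infty((0,1)^{N-2})$. ∎

In particular, the capacitary strong type inequality $\int_0^\infty\operatorname{cap}(\{|u|\ge t\})\,t\,dt\le C\|\Delta u\|^2$ fails on this domain, since together with (1.2) it would imply admissibility.

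## 9. Proof of Theorem C

By homogeneity, take $\lambda=1$. Constants may now depend on $p$. Lemma 1 and the equivalence of norms on $\mathcal P$ give $\int_Q(S_kP)^2\lesssim\int_QP^2$. By Hölder's inequality, the hypothesis therefore persists, up to a constant, when $p$ is decreased. So we may assume $m(p-1)n_0\le\frac12$.

The terms in Lemma 3 then satisfy
$$\int g^pf_i^2\lesssim4^{m(p-1)(k+n_0i)}\sum_{R\in\mathcal F_i}[P_R]_R^2\lesssim4^{m(p-1)k}\,2^{-i}[h]_Q^2.$$
Sum the norms over $i$, and then their squares over $Q\in\mathcal D_k$. This gives $\int g^p(S_kh)^2\lesssim4^{mpk}\|h\|^2$. Consequently $\int g^pv^2\lesssim4^{mpk}\|v\|^2$ for $v\in V_k$.

Let $E_j=\{4^{mj}<g\le4^{m(j+1)}\}$, and let $u_k$ be as in Section 7. Using the upper bound for $g$ on $E_j$, and then the lower bound together with the last estimate, we get
$$\|1_{E_j}u_k\|_g\lesssim\min\big(2^{m(j-k)},\,2^{-m(p-1)(j-k)}\big)\,2^{mk}\|u_k\|.$$
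Young's inequality in $\ell^2(\mathbb Z)$ now yields
$$\|u\|_g^2=\sum_j\|1_{E_j}u\|_g^2\lesssim\sum_k4^{mk}\|u_k\|^2\lesssim\|\nabla^mu\|^2.\qquad∎$$

This last step is the usual argument for real interpolation with change of measure; compare [8].
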